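\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\RS}{\mathrm{RS}_{\alpha}}
\newcommand{\tM}{\widetilde{M}}

\title{{\bf Undominated monopoly regulation: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mishra and Patil's near-complete characterization of undominated mechanisms in the Baron--Myerson model of regulation. The proof rests on one inequality, which bounds the regulator's gain from replacing a floor-randomized mechanism by the markup times the change in output, plus the value of the rent saved. The necessary conditions follow by making both terms non-positive. The sufficient conditions follow by multiplying the inequality by an integrating factor. No assumption is added. The integrating factor is also an explicit prior for which the mechanism is optimal.
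\end{abstract}

\section{Introduction}

A regulator faces a monopolist whose marginal cost is private information. Asking one type of the monopolist to produce more may raise the surplus at that type, but it also raises the rent of every type with a lower cost. \citet{BM82} settle this trade-off with a prior over costs. \citet{MP25}, henceforth MP, dispense with the prior. They ask which mechanisms are {\sl undominated}, meaning that the regulator cannot gain at one cost without losing at another.

Their main result is a near-complete answer, stated in three parts (their Theorems 1--3). An undominated mechanism must be {\sl floor randomized}, {\sl left continuous} and {\sl downward distorted}. Conversely, these properties imply undomination when the distortion is strict at all costs but the lowest. This paper gives a shorter proof of all three parts, under the same assumptions.

Our starting point is that a floor-randomized mechanism treats each type as a surplus-maximizing planner would, if the planner mistook the price for the marginal cost. The resulting {\sl markup inequality} (Lemma \ref{lem:markup}) compares such a mechanism with any rival, type by type:
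\[
\text{gain from the rival}\ \le\ \text{markup}\times\text{extra output}\ +\ \text{value of the rent saved}.
\]

For necessity, we take any rival and write down a mechanism for which neither term on the right is positive. For sufficiency, we note that the extra output is the derivative of the rent saved. If the rival never does worse, a suitably weighted rent saving is therefore increasing in the type. It is non-negative at the lowest type and non-positive at the highest, so it vanishes. The rival then gains nothing.

The only earlier proof we know is that of MP. For necessity, they improve a mechanism three times and verify each improvement separately. We use their three improvements, but verify them together. For sufficiency, they regularize the rival, locate the supremum of the types at which it produces less, and make local estimates near that type in two cases. Our argument does without all three steps.

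Section \ref{sec:model} sets up the model. Section \ref{sec:floor} presents the markup inequality, and Section \ref{sec:undom} the characterization. Section \ref{sec:impl} records a by-product, and Section \ref{sec:lit} reviews earlier work. The proof of the characterization is in Appendices \ref{app:floor} and \ref{app:undom}. It invokes no result of MP.

\section{Model}\label{sec:model}

The model and the definitions are those of MP. The words ``increasing'' and ``decreasing'' are meant weakly, and ``a.e.'' refers to Lebesgue measure.

\subsection{Market}

Producing $q>0$ units costs $c+\theta q$. The fixed cost $c>0$ is public, and the type $\theta\in\Theta=[\tl,\tu]$ is private, where $0<\tl<\tu$. Inverse demand is $P$, and consumers value $q$ units at $V(q)=\int_0^qP(z)\,dz$. Conditional on operation, total surplus is
\[
\TS(\theta,q)=V(q)-c-\theta q .
\]
We also use this formula when its first argument lies outside $\Theta$. There are two assumptions.
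\begin{enumerate}
\item[A1.] $P$ is continuous and strictly decreasing on $[0,\bar q]$, and $P(\bar q)=0$.
\item[A2.] $P^{-1}(\tu)$ exists and $\TS(\tu,P^{-1}(\tu))>0$.
\end{enumerate}
The {\bf efficient quantity} $q_e(\theta)=P^{-1}(\theta)$ is continuous and strictly decreasing on $\Theta$.

\subsection{Regulatory mechanisms}

A mechanism $M=(r,q,u)$ gives each type a probability of operation $r(\theta)\in[0,1]$, a quantity $q(\theta)\in[0,\bar q]$ to produce if it operates, and an expected profit $u(\theta)$ that includes transfers. By convention, $q(\theta)=0$ exactly when $r(\theta)=0$. We call $x=rq$ the {\bf expected output}. The mechanism is {\bf incentive compatible (IC)} if
\[
u(\theta)\ge u(\theta')+(\theta'-\theta)x(\theta')\qquad\forall~\theta,\theta'\in\Theta,
\]
and {\bf individually rational (IR)} if $u\ge0$. We use the standard envelope characterization, whose proof is recalled in Appendix \ref{app:floor}.

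\begin{lemma}[\citealp{BM82}]\label{lem:env}
A mechanism is IC and IR if and only if $x$ is decreasing, $u(\tu)\ge0$, and $u(\theta)=u(\tu)+\int_\theta^{\tu}x(z)\,dz$ for all $\theta$.
\end{lemma}

\subsection{Regulator's surplus and undominated mechanisms}

The regulator puts weight one on consumer surplus and weight $\alpha\in[0,1)$ on profit. With $\beta=1-\alpha>0$, the regulator's surplus at type $\theta$ is
\[
\RS(\theta,M)=r(\theta)\,\TS(\theta,q(\theta))-\beta u(\theta).
\]

\begin{defn}
Let $M$ and $\tM$ be IC and IR. Then $\tM$ {\bf dominates} $M$ if $\RS(\cdot,\tM)\ge\RS(\cdot,M)$ on $\Theta$ and the two functions are not identical. An IC and IR mechanism is {\bf undominated} if no IC and IR mechanism dominates it.
\end{defn}

\section{Floor-randomized mechanisms}\label{sec:floor}

For $k\in[0,\bar q]$, the function $q\mapsto\TS(P(k),q)$ has derivative $P(q)-P(k)$. Hence $k$ is its unique maximizer, and its maximum is
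\[
H(k):=\TS(P(k),k)=\int_0^k\big(P(z)-P(k)\big)\,dz-c .
\]
The function $H$ is continuous and strictly increasing, and A2 gives $H(0)<0<H(q_e(\tu))$. Its unique zero $\hat q$ is the {\bf quantity floor}. Thus
\begin{equation}\label{eq:floor}
0<\hat q<q_e(\theta)\qquad\forall~\theta\in\Theta .
\end{equation}

\begin{defn}
An IC and IR mechanism is {\bf floor randomized} if $u(\tu)=0$ and $\Theta$ splits into three consecutive, possibly empty, intervals on which, from left to right,
\[
r=1\text{ and }q\ge\hat q;\qquad 0<r<1\text{ and }q=\hat q;\qquad r=q=0 .
\]
\end{defn}

Given a decreasing function $x:\Theta\to[0,\bar q]$, let $k=\max\{x,\hat q\}$ and define $M_x=(r,q,u)$ by
\[
r=\frac{x}{k},\qquad q=k\,\mathbf 1_{\{x>0\}},\qquad u(\theta)=\int_\theta^{\tu}x(z)\,dz .
\]
This mechanism has expected output $x$, and it is IC and IR by Lemma \ref{lem:env}. It is floor randomized, with intervals $\{x\ge\hat q\}$, $\{0<x<\hat q\}$ and $\{x=0\}$. Conversely, the definition forces a floor-randomized mechanism with expected output $x$ to equal $M_x$. The {\bf markup} of $M_x$ is
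\[
m(\theta):=P(k(\theta))-\theta .
\]

To compare $M_x$ with a rival mechanism $\tM=(\tilde r,\tilde q,\tilde u)$, we always write
\[
y:=\tilde r\tilde q,\qquad D:=u-\tilde u,\qquad G:=\RS(\cdot,\tM)-\RS(\cdot,M_x).
\]
These are the rival's expected output, the rent it saves, and the regulator's gain from it.

\begin{lemma}[Markup inequality]\label{lem:markup}
At every type,
\begin{equation}\label{eq:markup}
G\le m\,(y-x)+\beta D .
\end{equation}
Equality at a type requires both {\rm(i)} $\tilde r=0$ or $\tilde q=k$, and {\rm(ii)} $\tilde r=1$ or $k=\hat q$.
\end{lemma}

The proof is in Appendix \ref{app:floor}. To see the idea, imagine a planner who believes that the marginal cost is $P(k)$. If the firm operates, the planner wants $k$ units. The planner strictly prefers operation when $k>\hat q$, and is indifferent when $k=\hat q$. So the planner can do no better than $M_x$. The right side of (\ref{eq:markup}) corrects for the true cost and for the rent.

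The first part of the characterization is as follows.

\begin{theorem}[MP, Theorem 1]\label{theo:fr}
Let $M$ be IC and IR. Unless $M$ is floor randomized, some floor-randomized mechanism dominates it.
\end{theorem}

We obtain it together with the next theorem, from a single construction.

\section{Undominated mechanisms}\label{sec:undom}

The other two parts involve two further properties.

\begin{defn}
A mechanism satisfies {\bf downward distortion (DD)} if $q\le q_e$ on $\Theta$ and $q(\tl)=q_e(\tl)$. It satisfies {\bf strict DD} if, in addition, $q<q_e$ on $(\tl,\tu]$. It is {\bf left continuous} if its expected output is left continuous.
\end{defn}

\begin{theorem}[MP, Theorem 2]\label{theo:nec}
Let $\mathcal N$ be the set of floor-randomized, left-continuous mechanisms that satisfy DD.
\begin{enumerate}
\item Every undominated mechanism belongs to $\mathcal N$.
\item Every dominated IC and IR mechanism is dominated by a member of $\mathcal N$.
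\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:undom}. Starting from any expected output $y$, we take left limits and cap the result at $q_e$. At the lowest type we prescribe $q_e$. Output rises at only countably many types, so no rent increases. Output falls only where the new markup is zero. Hence neither term on the right of (\ref{eq:markup}) is positive.

\begin{theorem}[MP, Theorem 3]\label{theo:suff}
Every member of $\mathcal N$ that satisfies strict DD is undominated.
\end{theorem}

This proof is also in Appendix \ref{app:undom}. Since $D'=y-x$ a.e., a rival with $G\ge0$ satisfies the linear differential inequality $mD'+\beta D\ge0$. Strict DD and left-continuity ensure that the integrating factor
\begin{equation}\label{eq:F}
F(\theta):=\exp\Big(-\beta\int_\theta^{\tu}\frac{dz}{m(z)}\Big)\quad\text{for }\theta>\tl,\qquad F(\tl):=\lim_{\theta\downarrow\tl}F(\theta),
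\end{equation}
is positive on $(\tl,\tu]$. The differential inequality says that $FD$ is increasing. Efficiency at the lowest type gives $D(\tl)\ge0$, and participation of the highest type gives $D(\tu)\le0$. So the rival leaves every rent unchanged.

\subsection{Discussion}

MP prove Theorem \ref{theo:fr} by a two-case computation with a concave closure. They add two lemmas for Theorem \ref{theo:nec} (their Lemmas 4 and 5).\footnote{Numbered references to MP follow the arXiv version.} Their proof of Theorem \ref{theo:suff} uses Theorem \ref{theo:nec}, two more lemmas (6 and 7), and separate estimates for certain and uncertain operation. Here Lemma \ref{lem:markup} is the only intermediate result beyond the envelope formula, and the proofs of necessity and sufficiency are independent of each other.

The integrating factor also avoids a delicate point. MP's estimates take $y<x$ throughout a left neighborhood of $\sup\{\theta:y(\theta)<x(\theta)\}$. This needs justification, because two decreasing functions can cross infinitely often near a point. Our argument is unaffected by such crossings.

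\section{Implications for regulation}\label{sec:impl}

This section is not needed for the characterization. It records that the integrating factor has an economic meaning.

\begin{proposition}\label{prop:prior}
Let $M_x\in\mathcal N$ satisfy strict DD. Then $F$ in {\rm(\ref{eq:F})} is a distribution function with support $\Theta$. Under the prior $F$, no IC and IR mechanism gives the regulator a higher expected surplus than $M_x$.
\end{proposition}

The proof is in Appendix \ref{app:impl}. Differentiating (\ref{eq:F}) gives
\[
P(k(\theta))=\theta+(1-\alpha)\frac{F(\theta)}{F'(\theta)}\qquad\text{a.e.},
\]
which is the pricing formula of \citet{BM82}. Thus (\ref{eq:F}) solves their formula for the prior instead of the price.

The prior has an atom at $\tl$ exactly when $1/m$ is integrable. Appendix \ref{app:impl} gives an example, with continuous regulator's surplus, in which no prior with a density can replace it. Proposition 3 of MP asserts that a bounded density suffices in this situation, so that statement needs qualification. Theorems \ref{theo:fr}--\ref{theo:suff} are not affected.

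\section{Related literature}\label{sec:lit}

The closest work is \citet{MP25}. The three theorems and the mechanisms $M_x$ are theirs. So are the ideas of capping output at $q_e$, taking left limits, and comparing rents at the lowest type. Lemma \ref{lem:markup} can be read as the supporting-line form of their concave closure. Our contribution is to derive both directions from this one inequality, and to replace their local analysis by one integration.

The tools are classical. The integrating factor is the usual device for proving the inequality of \citet{G19}. Establishing admissibility by exhibiting a prior is standard in statistical decision theory \citep{BG54}. In optimal taxation, \citet{W07} and \citet{BS12} invert first-order conditions to find the weights that make a given schedule optimal. Formula (\ref{eq:F}) applies the same idea to regulation.

Undominated mechanisms are studied by \citet{MV07} for a seller of several goods, and by \citet{BLW24} for auctions. \citet{K26} obtains admissible screening mechanisms, with finitely many types, from lexicographic beliefs with full support. \citet{GS25} approach regulation without a prior through worst-case regret.

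\appendix

\section{Proofs of Sections \ref{sec:model} and \ref{sec:floor}}\label{app:floor}

\begin{proof}[\bf Proof of Lemma \ref{lem:env}]
IC says that $-x(\theta')$ is a subgradient of $u$ at each $\theta'$. Hence $u$ is convex and Lipschitz, $x$ is decreasing, and $u'=-x$ a.e. Conversely, if $x$ is decreasing and the formula holds, then $u(\theta)-u(\theta')=\int_\theta^{\theta'}x(z)\,dz\ge(\theta'-\theta)x(\theta')$. Finally, the formula makes $u$ decreasing, so IR amounts to $u(\tu)\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:markup}]
Fix $\theta$ and put $p=P(k)=\theta+m$. Then
\begin{equation}\label{eq:chain}
\tilde r\,\TS(p,\tilde q)\ \le\ \tilde r\,H(k)\ \le\ H(k)\ =\ r\,\TS(p,q).
\end{equation}
The first inequality holds because $k$ uniquely maximizes $\TS(p,\cdot)$, and it is strict unless (i) holds. The second holds because $H(k)\ge H(\hat q)=0$, and it is strict unless (ii) holds. For the equality, note that $(r,q)=(1,k)$ if $x\ge\hat q$, while both sides vanish if $x<\hat q$.

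Since $\TS(\theta,z)=\TS(p,z)+mz$ for every quantity $z$,
\[
G=\big[\tilde r\,\TS(p,\tilde q)-r\,\TS(p,q)\big]+m\,(y-x)+\beta D .
\]
Applying (\ref{eq:chain}) to the bracket proves the lemma.
\end{proof}

\section{Proofs of Section \ref{sec:undom}}\label{app:undom}

\begin{proof}[\bf Proof of Theorems \ref{theo:fr} and \ref{theo:nec}]
We show that {\sl every IC and IR mechanism $\tM$ either belongs to $\mathcal N$ or is dominated by a member of $\mathcal N$}. This contains Theorem \ref{theo:fr} and part 1 of Theorem \ref{theo:nec}. For part 2, apply it to a mechanism that dominates the given one, and use transitivity.

The expected output $y$ of $\tM$ is decreasing. Let $y(\theta-)$ denote its left limit, and define
\[
x(\tl)=q_e(\tl),\qquad x(\theta)=\min\{y(\theta-),\,q_e(\theta)\}\quad\text{for }\theta>\tl .
\]
Then $x$ is decreasing and left continuous. By (\ref{eq:floor}), $M_x$ has $q\le k\le q_e$, with equalities at $\tl$. Hence $M_x\in\mathcal N$ and $m\ge0$.

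Since $y(\theta-)=y(\theta)$ outside a countable set, $x\le y$ a.e. So $D\le0$ by Lemma \ref{lem:env}. If $m(\theta)>0$, then $x(\theta)<q_e(\theta)$, and so $x(\theta)=y(\theta-)\ge y(\theta)$. Thus $m\,(y-x)\le0$ everywhere. By (\ref{eq:markup}), $G\le0$.

Therefore $M_x$ dominates $\tM$ unless $G\equiv0$. In that event, at every type, $D=0$, $m\,(y-x)=0$, and conditions (i) and (ii) of Lemma \ref{lem:markup} hold. Where $k>\hat q$, these conditions give $(\tilde r,\tilde q)=(1,k)=(r,q)$. Where $k=\hat q$, we have $m>0$ by (\ref{eq:floor}), so $y=x$. Condition (i) then gives $\tilde q=k\,\mathbf 1_{\{x>0\}}=q$, and hence $\tilde r=r$. So $\tM=M_x\in\mathcal N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo:suff}]
Let $M_x\in\mathcal N$ satisfy strict DD. Since $k=\max\{q,\hat q\}$, (\ref{eq:floor}) gives $m(\tl)=0$ and $m>0$ on $(\tl,\tu]$. The function $m(\theta)+\theta=P(k(\theta))$ is increasing and left continuous, hence lower semicontinuous. So $m$ attains a positive minimum on each interval $[a,\tu]$ with $a>\tl$. On each such interval, $F$ in (\ref{eq:F}) is therefore positive, increasing and Lipschitz, with $mF'=\beta F$ a.e. In particular, the limit defining $F(\tl)$ exists.

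Let $\tM$ be IC and IR. By Lemma \ref{lem:env}, $D$ is Lipschitz and $D'=y-x$ a.e. Hence (\ref{eq:markup}) gives
\begin{equation}\label{eq:key}
m\,(FD)'=F\,(mD'+\beta D)\ \ge\ F\,G\qquad\text{a.e.}
\end{equation}

Suppose $G\ge0$ on $\Theta$. The product $FD$ is continuous on $\Theta$ and Lipschitz on each $[a,\tu]$, so by (\ref{eq:key}) it is increasing on $\Theta$. At the endpoints, (\ref{eq:markup}) and IR give
\[
\beta D(\tl)\ge G(\tl)\ge0,\qquad D(\tu)=-\tilde u(\tu)\le0 .
\]
Hence $FD\equiv0$. As $F>0$ on $(\tl,\tu]$ and $D$ is continuous, $D\equiv0$. Thus $y=x$ a.e.

For $\theta>\tl$, let $z\uparrow\theta$ through types at which $y=x$. Then $y(\theta)\le y(z)=x(z)\to x(\theta)$. Together with $m(\tl)=0$, this shows that $m\,(y-x)\le0$ on all of $\Theta$. By (\ref{eq:markup}), $G\le0$ on $\Theta$, so $\tM$ does not dominate $M_x$.
\end{proof}

\section{Proofs of Section \ref{sec:impl}}\label{app:impl}

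\begin{proof}[\bf Proof of Proposition \ref{prop:prior}]
The function $F$ is continuous and strictly increasing on $\Theta$, with $F(\tl)\ge0$ and $F(\tu)=1$. So it defines a prior with support $\Theta$, mass $F(\tl)$ at $\tl$, and density $F'$ on $(\tl,\tu]$.

Let $\tM$ be IC and IR, with $G$ measurable so that its expected surplus is defined. Note that $G$ is bounded. Multiplying (\ref{eq:key}) by $\beta/m$ gives $GF'\le\beta(FD)'$ a.e. Integrate over $[a,\tu]$, let $a\downarrow\tl$, and use $G(\tl)\le\beta D(\tl)$ for the atom:
\[
\int_\Theta G\,dF\ \le\ \beta F(\tl)D(\tl)+\beta\big[D(\tu)-F(\tl)D(\tl)\big]\ =\ -\beta\tilde u(\tu)\ \le\ 0 .\qedhere
\]
\end{proof}

\noindent{\bf An example in which no density works.} Let $P(q)=10-q$, $c=1/2$ and $\Theta=[1,2]$. Then A1 and A2 hold, and $\hat q=1$. Take $x(\theta)=10-\theta-\sqrt{\theta-1}$, which has values in $[7,9]$. The mechanism $M_x$ has continuous regulator's surplus, and it is undominated by Theorem \ref{theo:suff}. Its markup is $m(\theta)=\sqrt{\theta-1}$, so $F(1)=e^{-2\beta}>0$.

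Suppose $M_x$ were optimal for a prior $\Phi$ with density $\varphi$. Let $h$ be any smooth function on $[1,2]$. Since $x'\le-1$, the function $x+\epsilon h$ is decreasing and has values in $(1,10)$ for small $|\epsilon|$. The expected surplus of $M_{x+\epsilon h}$ must then have derivative zero at $\epsilon=0$:
\[
0=\int_1^2\Big(m(\theta)h(\theta)-\beta\int_\theta^2h(z)\,dz\Big)\varphi(\theta)\,d\theta=\int_1^2(m\varphi-\beta\Phi)\,h\,d\theta .
\]
Hence $m\Phi'=\beta\Phi$ a.e., so $\Phi/F$ is constant on $(1,2]$. The constant is $\Phi(2)/F(2)=1$. Letting $\theta\downarrow1$ gives $0=\Phi(1)=F(1)>0$, a contradiction.

\end{document}
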